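\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}

\title{\large\bf EDGEWORTH APPROXIMATION AND CHARACTERISTIC FUNCTIONS:\\
A SHORT PROOF OF BOBKOV'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
For sums of i.i.d. random variables with four moments, Bobkov showed that
polynomial rates in the Edgeworth approximation are equivalent, up to
logarithmic factors, to a polynomial separation of the modulus of the
characteristic function from one. We give a short proof, in which the
necessity part is reduced to one integration by parts over a bounded interval.
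A separate argument shows that the logarithmic factors in the two conditions
match exactly.
\end{abstract}

\section{Introduction}

Let $X$ be a random variable with $\E X=0$, $\E X^2=\sigma^2>0$ and a finite
third moment $\alpha_3=\E X^3$, and let $f(t)=\E\,e^{itX}$. Given independent
copies $X_1,X_2,\dots$ of $X$, write $F_n$ for the distribution function of
$$
Z_n=\frac{X_1+\dots+X_n}{\sigma\sqrt n}.
$$
We compare $F_n$ with the Edgeworth correction of the standard normal
distribution function $\Phi$, putting $\varphi=\Phi'$ and
$$
\Phi_3(x)=\Phi(x)-\frac{\alpha_3}{6\sigma^3\sqrt n}\,(x^2-1)\,\varphi(x),
\qquad \Delta_n=\sup_x|F_n(x)-\Phi_3(x)|.
$$

Classical results give $\Delta_n=O(n^{-1/2})$ in general, and
$\Delta_n=o(n^{-1/2})$ for non-lattice $X$. If $\beta_4=\E X^4$ is finite and
Cram\'er's condition $\limsup_{t\to\infty}|f(t)|<1$ holds, then
$\Delta_n=O(1/n)$; see [E], [F]. The polynomial rates lying between these
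extremes were characterized by Bobkov. In his statement, $\widetilde O$ denotes
an $O$-bound which holds after multiplication by some power of the logarithm
of the variable.

\begin{theorem}[{[Bo1], Theorem 1.1}]
If $\beta_4<\infty$ and $p\ge2$, then
\begin{equation}\label{cf}
\frac1{1-|f(t)|}=\widetilde O(t^p)\qquad(t\to\infty)
\end{equation}
holds if and only if
\begin{equation}\label{rate}
\Delta_n=\widetilde O\big(n^{-\frac12-\frac1p}\big)\qquad(n\to\infty).
\end{equation}
\end{theorem}

The sufficiency of \eqref{cf} is an application of Esseen's smoothing method.
Expansions under conditions of this type are also obtained by Angst and Poly
[A-P], Bobkov [Bo2], and Dolgopyat and Fernando [D-F]. For this direction we keep
the classical method and only shorten the computation.

Most of the original proof is devoted to the necessity, for which we know of
no other argument in the literature. In Sections 3--5 of [Bo1], the equality of
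second moments and the Gaussian tails of $\Phi_3$ are used to derive a
non-uniform bound on $|F_n-\Phi_3|$. This yields a bound in $L^1$, which in turn
controls the difference of the Fourier--Stieltjes transforms. The purpose of
this note is to show that none of these steps is needed. They may be replaced
with the inequality
\begin{equation}\label{key}
n\,\big(1-|f(t)|\big)+t\sqrt n\,\Delta_n\ \ge\ \frac15
\qquad(\sigma=1,\ \ t\ge1,\ \ n\ge n_0),
\end{equation}
whose proof takes a few lines. The point is that $1-|f(t)|^n$ is the
expectation of a \emph{non-negative} function of $Z_n$. To bound it from below,
one may discard the tails of $F_n$ instead of estimating them. All that is
used about $\Phi_3$ is that $\Phi_3'\ge\frac15$ on $[-1,1]$.

Since no tails are estimated, no logarithm is lost. With one more argument,
which is not needed for Theorem 1.1, the same can be achieved in the opposite
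direction.

\begin{theorem}
If $\beta_4<\infty$, $p\ge2$ and $q\ge0$, then
\begin{equation}\label{cfq}
\frac1{1-|f(t)|}=O\big(t^p\,(\log t)^{pq}\big)\qquad(t\to\infty)
\end{equation}
holds if and only if
\begin{equation}\label{rateq}
\Delta_n=O\big(n^{-\frac12-\frac1p}\,(\log n)^q\big)\qquad(n\to\infty).
\end{equation}
\end{theorem}

For comparison, Propositions 2.2 and 5.1 of [Bo1] pass from \eqref{cfq} to
\eqref{rateq} with $q$ increased by $\frac1p$, and back with $q$ increased by
$\frac12$. The difference is visible in the basic example of that paper.
Below, $\|x\|={\rm dist}(x,\mathbb Z)$.

\begin{corollary}
Let $X=\xi+\alpha\xi'$, where $\alpha\in\R$ and $\xi,\xi'$ are independent
symmetric random signs. For every $q\ge0$,
$$
\sup_x|F_n(x)-\Phi(x)|=O\Big(\frac{(\log n)^q}{n}\Big)
\quad\Longleftrightarrow\quad
\liminf_{k\to\infty}\,k\,(\log k)^q\,\|k\alpha\|>0.
$$
\end{corollary}

Thus, the rate $1/n$ holds precisely for the badly approximable numbers
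$\alpha$. For these, the bound in [Bo1] is $O(\frac1n\sqrt{\log n}\,)$, and
Section 7 there leaves open whether it can be improved for any $\alpha$.

Sections 2 and 3 contain the complete proof of Theorem 1.1. The only result
quoted in it is the smoothing inequality. Theorem 1.2 and Corollary 1.3 are
derived in Sections 4 and 5. In Sections 2--4 we take $\sigma=1$, since
rescaling $X$ affects neither $\Delta_n$ nor the conditions \eqref{cf},
\eqref{cfq}. The letters $c,C$ stand for positive constants which may depend on
$p$, $q$ and the law of $X$, and may vary from line to line.

\section{Smoothing inequality. Sufficiency in Theorem 1.1}

Let $U$ be a distribution function, and let $G$ be a differentiable function of
bounded variation with $G(-\infty)=0$, $G(\infty)=1$. Esseen's inequality
([P], Ch.\,V, \S1) states that, for all $R>0$ and with an absolute
constant $C_0$,
\begin{equation}\label{esseen}
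\sup_x|U(x)-G(x)|\le C_0\bigg(\int_0^R
\frac{|\widehat U(t)-\widehat G(t)|}{t}\,dt+\frac{\sup_x|G'(x)|}{R}\bigg),
\end{equation}
where the hats denote Fourier--Stieltjes transforms. We need its usual
consequence (cf. [F], Ch.\,XVI, or [Bo1], Lemma 2.1), and include the proof.

\begin{lemma}
Let $\beta_4<\infty$, and fix $\delta\in(0,1]$ so small that
$|f(t)|\le e^{-t^2/4}$ on $[0,\delta]$. For all $n\ge2$ and $T\ge1$,
\begin{equation}\label{smooth}
\Delta_n\le C\bigg(\frac1n+\frac1{T\sqrt n}
+\int_\delta^T\frac{|f(t)|^n}{t}\,dt\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=-\alpha_3/6$ and $h(t)=e^{-t^2/2+iat^3}$. By Taylor's formula,
$|f(t)-h(t)|\le Ct^4$ on $[0,1]$; in particular, $\delta$ exists. At the point
$t\sqrt n$, the transforms of $F_n$ and $\Phi_3$ are equal to $f(t)^n$ and
$g_n(t)=e^{-nt^2/2}(1+iant^3)$. Using $|e^{iy}-1-iy|\le y^2/2$ and
$|z^n-\zeta^n|\le n|z-\zeta|\max(|z|,|\zeta|)^{n-1}$, we have
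\begin{align*}
|h(t)^n-g_n(t)|&\le Cn^2t^6e^{-nt^2/2} &&(t\ge0),\\
|f(t)^n-h(t)^n|&\le Cnt^4e^{-nt^2/8} &&(0\le t\le\delta),\\
|f(t)^n-h(t)^n|&\le |f(t)|^n+e^{-nt^2/2} &&(t\ge\delta).
\end{align*}
Apart from $|f(t)|^n$, each term on the right has integral at most $C/n$ with
respect to $dt/t$ over the indicated range. As $|\Phi_3'|\le C$, it remains to
use \eqref{esseen} with $R=T\sqrt n$.
\end{proof}

\begin{proof}[Proof that \eqref{cf} implies \eqref{rate}]
If $|f|$ were equal to 1 at some $t>0$, it would equal 1 at all multiples of
$t$, contrary to \eqref{cf}. Hence, by continuity, there is $r\ge0$ such that
$$
1-|f(t)|\ge c\,t^{-p}\,(\log(2+t))^{-r}\qquad(t\ge\delta).
$$
Take $T=n^{1/p}(\log n)^{-(r+2)/p}$. For large $n$ we have $1\le T\le n-2$, so
$$
|f(t)|^n\le e^{-n(1-|f(t)|)}\le e^{-c\,(\log n)^2}\qquad(\delta\le t\le T).
$$
The integral in \eqref{smooth} is therefore $O(1/n)$. Since $p\ge2$, we get
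\eqref{rate}.
\end{proof}

\section{A non-negative test function. Necessity in Theorem 1.1}

The next lemma combines two familiar devices. The integration by parts is the
one behind Koksma's inequality ([K-N], Ch.\,2). Writing $1-|f|^2$ as the integral
of a non-negative function, and then estimating it from below, is customary for
distributions with densities (cf. [B-C-G]). The fourth moment plays no role in
this section.

\begin{lemma}
There is $n_0$ such that \eqref{key} holds for all $n\ge n_0$ and $t\ge1$.
\end{lemma}

\begin{proof}
As $\Phi_3'\to\varphi$ uniformly and $\varphi(1)>\frac15$, we can choose
$n_0\ge(4\pi)^2$ so that $\Phi_3'\ge\frac15$ on $[-1,1]$ for $n\ge n_0$.
Write $s=t\sqrt n$ and $f(t)^n=|f(t)|^ne^{i\theta}$, and consider
$$
w(x)=1-\cos(sx-\theta)\ge0 .
$$
Since $\E\,e^{isZ_n}=f(t)^n$,
$$
\E\,w(Z_n)=1-|f(t)|^n\le n\,(1-|f(t)|).
$$
Consecutive zeros of $w$ are at distance $2\pi/s\le\frac12$, so $w$ vanishes at
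some $u\in[-1,-\frac12]$ and $v\in[\frac12,1]$. Then $v-u\ge1$, the mean value
of $w$ over $[u,v]$ is 1, and $|w'|\le s$. Integration by parts produces no
boundary terms, and gives
\begin{align*}
\E\,w(Z_n)&\ge\frac1{v-u}\int_u^v w\,dF_n\\
&=\frac1{v-u}\int_u^v w\,\Phi_3'\,dx-\frac1{v-u}\int_u^v w'\,(F_n-\Phi_3)\,dx
\ \ge\ \frac15-s\Delta_n.\qedhere
\end{align*}
\end{proof}

\begin{proposition}
For any $p>0$ and $q\in\R$, \eqref{rateq} implies \eqref{cfq}.
\end{proposition}

\begin{proof}
Suppose that $\sqrt n\,\Delta_n\le Kn^{-1/p}(\log n)^q$ for large $n$. Fix $A>0$
with $Kp^qA^{-1/p}<\frac1{10}$, and take $n=\lceil A\,t^p(\log t)^{pq}\rceil$.
As $t\to\infty$, we have $\log n\sim p\log t$, whence
$$
t\sqrt n\,\Delta_n\le Kp^qA^{-1/p}+o(1).
$$
By \eqref{key}, $1-|f(t)|\ge\frac1{10\,n}$ for all large $t$, which is
\eqref{cfq}.
\end{proof}

In particular, \eqref{rate} implies \eqref{cf}. This completes the proof of
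Theorem 1.1.

\section{Exact logarithmic factors}

In Section 2, $|f|$ was replaced with its maximum over $[\delta,T]$. The
resulting loss disappears once we take into account that $|f|$ can be close to 1
only on short intervals which lie far apart. The additive structure of such
level sets was exploited by Hal\'asz [H], and spacing arguments are standard for
Diophantine sums [K-N]. For lattice random walks on the circle, rates free of
logarithms are due to Berkes and Borda [B-B].

Together with Proposition 3.2, the following statement proves Theorem 1.2.

\begin{proposition}
If $\beta_4<\infty$ and \eqref{cfq} holds with some $p>0$ and $q\in\R$, then
$$
\Delta_n=O\big(n^{-\frac12-\frac1p}\,(\log n)^q+n^{-1}\big).
$$
\end{proposition}

\begin{proof}
With $\delta$ as in Lemma 2.1, put
$$
\rho(t)=\sqrt{1-|f(t)|^2},\qquad L(x)=x^{1/p}\,(\log(e+x))^{-q}\quad(x>0).
$$
Note that $\sqrt2\,\rho(t)$ is the $L^2$-norm of $1-e^{it(X_1-X_2)}$. By the
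triangle inequality and the choice of $\delta$,
\begin{equation}\label{rho}
\rho(t-s)\le\rho(t)+\rho(s)\quad(s,t\in\R),\qquad
\rho(t)\ge t/2\quad(0\le t\le\delta).
\end{equation}
Next, there is $b>0$ such that, for all $x>0$,
\begin{equation}\label{far}
t\ge\delta,\quad\rho(t)\le2/\sqrt x\qquad\Longrightarrow\qquad t\ge bL(x).
\end{equation}
Indeed, for bounded $x$ this follows from $t\ge\delta$. If $x$ is large, then so
is $t$, because $\rho$ is continuous and, as in Section 2, positive on
$[\delta,\infty)$. In that case \eqref{cfq} gives $x\le Ct^p(\log t)^{pq}$.
Applying the function $L$, which is eventually increasing, we get $L(x)\le Ct$.

Now consider the set $E_x=\{t\ge\delta:\rho(t)\le1/\sqrt x\,\}$, and let
$\ell=bL(x)$. By \eqref{far}, $E_x\subset[\ell,\infty)$. If $s,t\in E_x$ and
$0\le t-s<\ell$, then $\rho(t-s)\le2/\sqrt x$. Hence $t-s<\delta$ by
\eqref{far}, and then $t-s\le4/\sqrt x$ by \eqref{rho}. Thus $E_x$ meets every
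interval $[k\ell,(k+1)\ell)$ in a set of measure at most $4/\sqrt x$, so that
\begin{equation}\label{level}
\int_{E_x}\frac{dt}{t^2}\le\frac4{\sqrt x}\,\sum_{k=1}^\infty\frac1{(k\ell)^2}
\le\frac{C}{\sqrt x\,L(x)^2}.
\end{equation}

Each $t\ge\delta$ satisfies $j-1\le n\rho(t)^2<j$ for some integer $j\ge1$, in
which case $t\in E_{n/j}$ and $|f(t)|^n\le e^{-(j-1)/2}$. Moreover,
$L(n)\le j^{1/p+|q|}\,L(n/j)$, because
$$
1\le\frac{\log(e+n)}{\log(e+n/j)}\le1+\log j\le j.
$$
Taking $T=L(n)$ with $n$ large, we obtain from \eqref{level} that
$$
\int_\delta^T\frac{|f(t)|^n}{t}\,dt
\le T\sum_{j=1}^\infty e^{-(j-1)/2}\int_{E_{n/j}}\frac{dt}{t^2}
\le\frac{C}{T\sqrt n}\,\sum_{j=1}^\infty j^{\frac12+\frac2p+2|q|}\,e^{-j/2}.
$$
The series converges, and \eqref{smooth} gives the assertion.
\end{proof}

\section{Badly approximable and typical numbers}

\begin{proof}[Proof of Corollary 1.3]
Here $\Phi_3=\Phi$ and $f(t)=\cos t\,\cos(\alpha t)$. We translate \eqref{cfq}
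into arithmetic terms as in Section 6 of [Bo1], by means of the elementary bounds
$$
4\,\|x\|^2\le1-|\cos(\pi x)|\le5\,\|x\|^2 .
$$
For integers $k$, they give $1-|f(\pi k)|\le5\,\|k\alpha\|^2$. On the other
hand, if $k$ is an integer nearest to a real number $t$, then
$\|k\alpha\|\le\|t\alpha\|+|\alpha|\,\|t\|$, and therefore
$$
1-|f(\pi t)|\ge4\max\big\{\|t\|^2,\|t\alpha\|^2\big\}
\ge\frac{4\,\|k\alpha\|^2}{(1+|\alpha|)^2}.
$$
Consequently, \eqref{cfq} with $p=2$ is equivalent to
$\liminf_{k}k\,(\log k)^q\,\|k\alpha\|>0$, and Theorem 1.2 applies.
\end{proof}

\noindent
{\bf Remark.} By Khinchine's theorem (see [S]), this lower limit is positive for
almost all $\alpha$ when $q>1$, and vanishes for almost all $\alpha$ when $q=1$.
Hence, for almost all $\alpha$, the bound $\Delta_n=O(n^{-1}(\log n)^q)$ holds
exactly when $q>1$. In [Bo1] it was obtained for $q>\frac32$.

\begin{thebibliography}{B-C-G}

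\bibitem[A-P]{AP} J. Angst and G. Poly. A weak Cram\'er condition and
application to Edgeworth expansions. Electron. J. Probab. 22 (2017), no. 59,
1--24.

\bibitem[B-B]{BB} I. Berkes and B. Borda. Berry--Esseen bounds and Diophantine
approximation. Anal. Math. 44 (2018), 149--161.

\bibitem[Bo1]{Bo1} S. G. Bobkov. Central limit theorem and Diophantine
approximations. J. Theoret. Probab. 31 (2018), 2390--2411. Numbering as in
arXiv:1706.09643.

\bibitem[Bo2]{Bo2} S. G. Bobkov. Khinchine's theorem and Edgeworth
approximations for weighted sums. Ann. Statist. 47 (2019), 1616--1633.

\bibitem[B-C-G]{BCG} S. G. Bobkov, G. P. Chistyakov and F. G\"otze. Bounds for
characteristic functions in terms of quantiles and entropy. Electron. Commun.
Probab. 17 (2012), no. 21, 1--9.

\bibitem[D-F]{DF} D. Dolgopyat and K. Fernando. An error term in the central
limit theorem for sums of discrete random variables. Int. Math. Res. Not.
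(2023); arXiv:2303.10235.

\bibitem[E]{E} C.-G. Esseen. Fourier analysis of distribution functions.
A mathematical study of the Laplace--Gaussian law. Acta Math. 77 (1945), 1--125.

\bibitem[F]{F} W. Feller. An Introduction to Probability Theory and Its
Applications, Vol. II, 2nd ed. Wiley, New York, 1971.

\bibitem[H]{H} G. Hal\'asz. Estimates for the concentration function of
combinatorial number theory and probability. Period. Math. Hungar. 8 (1977),
197--211.

\bibitem[K-N]{KN} L. Kuipers and H. Niederreiter. Uniform Distribution of
Sequences. Wiley, New York, 1974.

\bibitem[P]{P} V. V. Petrov. Sums of Independent Random Variables. Springer,
New York, 1975.

\bibitem[S]{S} W. M. Schmidt. Diophantine Approximation. Lecture Notes in
Math. 785. Springer, Berlin, 1980.

\end{thebibliography}

\end{document}
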